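\documentclass{article}
\usepackage{amsmath,amsfonts,latexsym,hyperref}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark.}}{\end{trivlist}}
\newenvironment{remarks}{\begin{trivlist}\item[]{\bf Remarks.}}{\end{trivlist}}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof.}}{\hfill$\Box$\end{trivlist}}
\newcommand{\me}{{\mathbb E}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\gz}{{\mathbb Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{ON THE EXISTENCE OF SCALING LIMITS FOR THE BLOCK COUNTING PROCESS AND THE FIXATION LINE OF EXCHANGEABLE COALESCENTS}

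\begin{abstract}
Among all exchangeable coalescents that stay infinite, we determine those whose block counting process or fixation line, divided by deterministic functions of time and sample size, has a positive limit in the Skorohod topology. The criterion is the same for both processes. Whenever it is met, both converge almost surely and locally uniformly to exponentials of Ornstein--Uhlenbeck type processes. For $\Lambda$-coalescents the criterion is that the rate function $\gamma$ satisfies $\gamma(x)\sim\kappa x\log x$ for some $\kappa\in(0,\infty)$ or that $e^{-y}\gamma(e^y)$ is self-neglecting. The main tool is an almost sure approximation of the block counting process by a L\'evy driven equation, which holds in particular for every $\Lambda$-coalescent that stays infinite.

\vspace{2mm}
\noindent Keywords: almost sure convergence; Beurling slow variation; block counting process; exchangeable coalescent; fixation line; Ornstein--Uhlenbeck type process; Siegmund duality

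\vspace{2mm}
\noindent Running head: Existence of scaling limits for coalescents

\vspace{2mm}
\noindent 2020 Mathematics Subject Classification: Primary 60J90; 60F15 Secondary 60F17; 26A12
\end{abstract}

\subsection{Introduction}\label{intro}

An exchangeable coalescent $(\Pi_t)_{t\ge0}$ is a Markov process on the partitions of $\nz:=\{1,2,\ldots\}$ which starts from the singletons and whose blocks merge as time passes. Such processes describe the genealogy of samples from large populations. Schweinsberg \cite{schweinsberg} showed that they correspond to the finite measures $\Xi$ on the simplex $\Delta:=\{u=(u_1,u_2,\ldots):u_1\ge u_2\ge\cdots\ge0,\ \sum_iu_i\le1\}$. Measures carried by the points $(u,0,0,\ldots)$ are identified with measures $\Lambda$ on $[0,1]$ and give the $\Lambda$-coalescents of Pitman \cite{pitman} and Sagitov \cite{sagitov}. The uniform distribution gives the Bolthausen--Sznitman coalescent.

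Let $N_t^{(n)}$ be the number of blocks of $\Pi_t$ that meet $\{1,\ldots,n\}$. The Siegmund dual of this block counting process is the fixation line, introduced by H\'enard \cite{henard} and extended to all $\Xi$ by Gaiser and M\"ohle \cite{gaisermoehle}. We write $L^{(n)}$ for the fixation line started from $n$. Throughout the article $\Xi\ne0$ and the coalescent {\em stays infinite}, which means that almost surely $N_t^{(n)}\to\infty$ as $n\to\infty$ for all $t$.

For the Bolthausen--Sznitman coalescent, Kukla and M\"ohle \cite[Theorem 3.1]{kuklamoehle} proved that $N_t^{(n)}/n^{e^{-t}}$ and $L_t^{(n)}/n^{e^t}$ converge in distribution in the Skorohod space, to the Mittag--Leffler process and to Neveu's branching process. The first statement goes back to \cite{moehlemittag}. M\"ohle and Vetter extended both statements, first to a class of $\Lambda$-coalescents \cite{mv1} and then to regular $\Xi$-coalescents satisfying a curvature condition \cite{mv2}. For $\Lambda$-coalescents their condition is that $\Lambda([0,x])/x$ has a finite limit as $x\to0$. We show that this condition is not necessary, replace it by one that is necessary and sufficient, and strengthen convergence in distribution to almost sure convergence.

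Section \ref{strong} provides an almost sure approximation of $N^{(n)}$ which needs no curvature condition. Section \ref{asymptotics} contains the main result (Theorem \ref{main}) and its counterpart for a single time. The proofs are given in Section \ref{proofs}. Three general lemmas are deferred to the appendix.

\subsection{A strong approximation}\label{strong}

For $u\in\Delta$ put $|u|:=\sum_iu_i$ and $(u,u):=\sum_iu_i^2$, and let $\Delta^*:=\{u:|u|=1\}$. Since the coalescent stays infinite, $\Xi(\{0\})=0$. Define $\nu(\dd u):=\Xi(\dd u)/(u,u)$ and
$$
\gamma(x):=\int_\Delta\sum_i\big((1-u_i)^x-1+xu_i\big)\,\nu(\dd u),\quad x>0,\qquad g(y):=e^{-y}\gamma(e^y),\quad y\in\rz.
$$
The number of blocks decreases at mean rate $\gamma(k)$ when it equals $k$. Staying infinite forces $\int_2^\infty\dd x/\gamma(x)=\infty$, and for $\Lambda$-coalescents with $\Lambda(\{0,1\})=0$ the converse holds \cite[Section 5.5]{schweinsberg}. As in \cite{mv2}, the scalings $v$ and $w$ are defined by
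$$
\int_{v(x,t)}^x\frac{\dd r}{\gamma(r)}=\int_x^{w(x,t)}\frac{\dd r}{\gamma(r)}=t,\qquad x>1,\ t\ge0.
$$

All processes are realized by the Poisson construction \cite{gaisermoehle,schweinsberg}. Under $\pr_u$ let $\xi_1,\xi_2,\ldots$ be iid with $\pr_u(\xi_1=i)=u_i$ for $i\in\nz$ and $\pr_u(\xi_1=0)=1-|u|$. Let $\mu$ be the measure $\nu(\dd u)\pr_u$ on the marks $\xi=(u,\xi_1,\xi_2,\ldots)$. Let $P$ be a Poisson random measure with intensity $\dd t\,\mu(\dd\xi)$, and let $\tilde P$ be its compensated version. At an atom $(t,\xi)$ the blocks are ranked by their least elements, and the $i$th and the $j$th block merge if $\xi_i=\xi_j\ne0$. With
$$
D_k(\xi):=\#\{j\le k:\xi_j=\xi_i\ne0\mbox{ for some }i<j\},
$$
the block counting process moves at this atom from $k$ to $k-D_k(\xi)$. The fixation line moves from $k$ to the largest $j$ with $j-D_j(\xi)=k$, and it does not explode \cite{gaisermoehle}. Let $N_{s,t}(k)$ be the block count at time $t$ when started from $k$ at time $s$. It is nondecreasing in $k$, and $N_t^{(n)}=N_{0,t}(n)$.

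Consider the condition
\begin{equation}\tag{R}
\int_\Delta|u|^2\,\nu(\dd u)<\infty\qquad\mbox{and}\qquad\Xi(\Delta^*)=0.
\end{equation}
Its first half is the regularity condition of Limic \cite{limic}. Every $\Lambda$-coalescent that stays infinite satisfies (R). Under (R) define, with $f(x):=x+\log(1-x)$, the L\'evy process
$$
S_t:=-\int_{(0,t]}\int|u|\,\tilde P(\dd r,\dd\xi)+\int_{(0,t]}\int f(|u|)\,P(\dd r,\dd\xi).
$$
Its jumps are $\log(1-|u|)$, and $\me(e^{aS_t})=e^{t\Psi(a)}$ for $a\ge0$, where $\Psi(a):=\int((1-|u|)^a-1+a|u|)\,\nu(\dd u)$. Let $Z_{s,t}(y)$ be the unique solution of
$$
Z_{s,t}(y)=y+S_t-S_s-\int_s^tg(Z_{s,r}(y))\,\dd r,\qquad t\ge s.
$$

\begin{theorem}[Strong approximation]\label{approx}
If (R) holds then, almost surely, for every $T>0$,
$$
\lim_{n\to\infty}\sup_{t\le T}|\log N_t^{(n)}-Z_{0,t}(\log n)|=0.
$$
\end{theorem}

\begin{corollary}[Order of the number of blocks]\label{order}
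If (R) holds then, almost surely, for every $T>0$,
$$
\limsup_{n\to\infty}\sup_{t\le T}\bigg|\log\frac{N_t^{(n)}}{v(n,t)}\bigg|\le\sup_{s,t\le T}|S_t-S_s|<\infty.
$$
\end{corollary}

\begin{remark}
For $\Lambda$-coalescents with dust, that is, with bounded $g$, the equation for $Z$ is due to Kersting, Schweinsberg and Wakolbinger \cite[Theorem 10]{ksw}. Their approximation holds in probability, but up to the time at which boundedly many blocks remain. The use of the monotonicity of the drift to compare solutions is taken from \cite{kw,ksw}. Martingale decompositions of $\log N$ were used in \cite{bbl,limic} to find the speed of coming down from infinity.
\end{remark}

\subsection{Asymptotics}\label{asymptotics}

By Corollary \ref{order}, under (R) the function $v(n,t)$ always gives the right order of $N_t^{(n)}$. Whether the ratio converges is decided by the following condition, in which $\kappa\in[0,\infty]$:
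\begin{equation}\tag{C$_\kappa$}
\lim_{y\to\infty}\frac{g(y+tg(y))}{g(y)}=1+\kappa t\qquad\mbox{for all }t>0.
\end{equation}
Condition (C$_0$) says that $g$ is Beurling slowly varying or, equivalently for continuous functions, self-neglecting \cite[Section 2.11]{bgt}. Functions with the limit $1+\kappa t$ are studied by Ostaszewski \cite{ostaszewski}. Put $I(s):=\int_\Delta\sum_iu_i1_{\{u_i>s\}}\,\nu(\dd u)$. For $\Lambda$-coalescents, $I(s)=\int_{(s,1]}u^{-1}\Lambda(\dd u)$.

\begin{proposition}[Equivalent conditions]\label{equiv}
Assume (R). For $\kappa\in[0,\infty]$, condition (C$_\kappa$) holds if and only if
\begin{equation}\label{index}
\frac{\partial\log v(x,t)}{\partial\log x}=\frac{g(\log v(x,t))}{g(\log x)}\to e^{-\kappa t}\qquad\mbox{as $x\to\infty$, for all $t>0$.}
\end{equation}
For $0<\kappa<\infty$ it is also equivalent to $\gamma(x)\sim\kappa x\log x$ as $x\to\infty$, and to $I(s)\sim\kappa\log(1/s)$ as $s\to0$.
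\end{proposition}

\begin{theorem}[Asymptotics of the block counting process and the fixation line]\label{main}
For every $\Xi$-coalescent with $\Xi\neq0$ that stays infinite the following are equivalent.
\begin{enumerate}
\item[(i)] There are deterministic functions $c_n:[0,\infty)\to\rz$ such that $\log N^{(n)}-c_n$ converges in distribution in $D_\rz[0,\infty)$.
\item[(ii)] There are deterministic functions $c_n:[0,\infty)\to\rz$ such that $\log L^{(n)}-c_n$ converges in distribution in $D_\rz[0,\infty)$.
\item[(iii)] (R) holds, and (C$_\kappa$) holds for some $\kappa\in[0,\infty)$.
\end{enumerate}
In this case, almost surely and uniformly on compact time intervals, as $n\to\infty$,
\begin{enumerate}
\item[a)] $N_t^{(n)}/v(n,t)\to e^{X_t}$, where $X_t:=\int_0^te^{-\kappa(t-s)}\,\dd S_s$,
\item[b)] $L_t^{(n)}/w(n,t)\to e^{Y_t}$, where $Y_t:=-\int_0^te^{\kappa(t-s)}\,\dd S_s$.
\end{enumerate}
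\end{theorem}

Under (R) the criterion can be read off from a single time.

\begin{theorem}[Asymptotics at a fixed time]\label{fixed}
Assume (R) and fix $t>0$. There are constants $a_n>0$ such that $N_t^{(n)}/a_n$ converges in distribution to a strictly positive random variable if and only if (C$_\kappa$) holds for some $\kappa\in[0,\infty]$. If $\kappa<\infty$, the limit is not constant. If $\kappa=\infty$, then $N_t^{(n)}/v(n,t)\to1$ almost surely.
\end{theorem}

Thus, under (R), a nonconstant positive limit in distribution at one time already implies the almost sure functional limits a) and b).

The processes $X$ and $Y$ are the limits found by M\"ohle and Vetter \cite{mv2}. They prove convergence in distribution under (R) and the curvature condition $x\gamma''(x)\to\kappa<\infty$, which they show to be equivalent to $g'(y)\to\kappa$. Condition (C$_\kappa$) asks only that the averages of $g'$ over the intervals $[y,y+tg(y)]$ converge.

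For the Bolthausen--Sznitman coalescent $g(y)=y+c+o(1)$ with a constant $c$. Hence $\kappa=1$, $v(n,t)\sim n^{e^{-t}}e^{-c(1-e^{-t})}$ and $w(n,t)\sim n^{e^t}e^{c(e^t-1)}$, and both limits in \cite[Theorem 3.1]{kuklamoehle} hold almost surely and locally uniformly. For this coalescent, almost sure convergence of $N_t^{(n)}/n^{e^{-t}}$ at a fixed time is known \cite{baurbertoin,goldschmidtmartin}.

\begin{remarks}
\begin{enumerate}
\item[1.] Let $\Lambda=\sum_{j\ge1}2^{-j}\delta_{2^{-j}}$. Then $\Lambda([0,x])/x$ oscillates between $1$ and $2$, so \cite{mv2} does not apply. But $I(s)\sim\log_2(1/s)$, so a) and b) hold with $\kappa=1/\log2$.
\item[2.] Let $\Lambda=\sum_{j\ge1}2^jx_j\delta_{x_j}$ with $x_j:=\exp(-2^j)$. Then $I(s)/\log(1/s)$ has lower limit $1$ and upper limit $2$. By (\ref{laplace}) below, $g(y)/y$ is bounded away from $0$ and $\infty$ for large $y$. So the coalescent stays infinite, and (C$_0$) and (C$_\infty$) fail. The other values of $\kappa$ are excluded by Proposition \ref{equiv}. Hence at no time $t>0$ does any scaling of $N_t^{(n)}$ have a positive limit.
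\item[3.] Let $\Lambda(\dd u)=\log\log(3/u)\,\dd u$. Then $g(y)\sim y\log y$ by (\ref{laplace}). The coalescent stays infinite and (C$_\infty$) holds. There is a law of large numbers at every fixed time, but no Skorohod limit.
\item[4.] Mass on $\Delta^*$ sends the limit in a) to $0$. Suppose that $0<\nu(\Delta^*)<\infty$ and that the restriction of $\Xi$ to $\Delta\setminus\Delta^*$ is nonzero and satisfies (iii). Mark its objects by a bar, and let $\tau$ be the first time of an atom with $u\in\Delta^*$. Then $N_t^{(n)}/\bar v(n,t)\to e^{\bar X_t}1_{\{t<\tau\}}$ almost surely and locally uniformly. Indeed, $N^{(n)}=\bar N^{(n)}$ before $\tau$, and $N^{(n)}_\tau=o(\bar N^{(n)}_\tau)$. By a) and (\ref{index}), for every $\eps>0$ and large $n$ we therefore have $N^{(n)}\le\bar N^{(\lceil\eps n\rceil)}$ from time $\tau$ on, and $\bar v(\eps n,t)/\bar v(n,t)\to\eps^{\exp(-\kappa t)}$.
\item[5.] If (R) fails, Theorem \ref{main} excludes Skorohod limits on the logarithmic scale. We do not classify the limits at a single time in that case.
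\end{enumerate}
\end{remarks}

\subsection{Proofs}\label{proofs}

Condition (R) is assumed, except in the proofs of (i) $\Rightarrow$ (iii) and (ii) $\Rightarrow$ (iii), where it has to be derived. With $\ell_i:=-\log(1-u_i)$ put
$$
h(x,u):=\frac1x\sum_i\big((1-u_i)^x-1+xu_i\big)=\sum_i\int_0^{\ell_i}(e^{-s}-e^{-xs})\,\dd s.
$$
Then $\me_u(D_k)=kh(k,u)$, and $h(x,u)$ increases in $x$ from $h(1,u)=0$ to $|u|$. Since $g(y)=\int h(e^y,u)\,\nu(\dd u)$, we have $g(0)=0$ and, for $x=e^y$,
$$
g'(y)=x\int\sum_i\int_0^{\ell_i}se^{-xs}\,\dd s\,\nu(\dd u)=\frac1x\int\sum_i\int_0^{x\ell_i}se^{-s}\,\dd s\,\nu(\dd u)>0.
$$
So $e^{-y}g'(y)$ is nonincreasing and $e^yg'(y)$ is nondecreasing. This gives the first of the following inequalities, and the others follow from it by integration:
\begin{equation}\label{harnack}
g'(y+c)\le e^{|c|}g'(y)\quad(y,c\in\rz),\qquad g'(y)\le2g(y),\quad g(y)\le g'(0)e^y\quad(y\ge1).
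\end{equation}
Let $z:\rz\to(0,\infty)$ solve $z'=g(z)$ with $z(0)=1$. It is an increasing bijection, because $\int^\infty\dd y/g(y)=\infty$. If $\log x=z(\theta)$, then $\log v(x,t)=z(\theta-t)$ and $\log w(x,t)=z(\theta+t)$. Define
$$
G:=z'=g(z),\qquad\eta:=\frac{g'(z)}{g(z)}=-\Big(\frac1G\Big)'.
$$
Then $G$ is increasing, $(\log G)'=g'(z)$, and on $[0,\infty)$ the function $\eta$ is integrable and bounded by $2$. Statement (\ref{index}) reads
\begin{equation}\label{ratio}
G(\theta+t)/G(\theta)\to e^{\kappa t}\qquad\mbox{as $\theta\to\infty$, for all $t>0$.}
\end{equation}

\begin{lemma}[Comparison]\label{compare}
Let $\omega,\bar\omega$ be c\`adl\`ag on $[s,t]$ and put $W:=\omega-\bar\omega$. Let $V_r=\omega_r-\int_s^rg(V_a)\,\dd a$, and let $\bar V$ solve the same equation with $\bar\omega$. Then
$$
|V_t-\bar V_t|\le\lambda|V_s-\bar V_s|+\sup_{s\le r\le t}|W_t-W_r|
$$
with $\lambda=1$. If $V_r$ and $\bar V_r$ are within distance $K$ of $z(\theta-r)$ for all $r\in[s,t]$, one may take $\lambda=(G(\theta-t)/G(\theta-s))^{\exp(-K)}$.
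\end{lemma}
\begin{proof}
Put $b_r:=\int_0^1g'(\bar V_r+x(V_r-\bar V_r))\,\dd x\ge0$ and $\varphi(r):=\exp(-\int_r^tb_a\,\dd a)$. The difference $V-\bar V$ solves a linear equation, which gives
$$
V_t-\bar V_t=\varphi(s)(V_s-\bar V_s)+\varphi(s)(W_t-W_s)+\int_s^t(W_t-W_r)\varphi'(r)\,\dd r.
$$
Since $\varphi$ increases to $1$, the inequality holds with $\lambda=\varphi(s)$. Under the additional assumption, $b_r\ge e^{-K}(\log G)'(\theta-r)$ by (\ref{harnack}).
\end{proof}

Taking $\bar V=0$ shows that solutions do not explode, so $Z$ is well defined. The map $y\mapsto Z_{s,t}(y)$ is nondecreasing and $1$-Lipschitz.

\begin{proof} (of Theorem \ref{approx})
Fix $T,K\ge1$. Put $K':=2K+5$ and $\lambda:=2^{-\exp(-K-1)}$, and fix $0<\eps\le(1-\lambda)/16$. Let $\Omega_K$ be the event $\{\sup_{s,t\le T}|S_t-S_s|\le K\}$. It suffices to show that, almost surely on $\Omega_K$, the supremum in the theorem is at most $16\eps/(1-\lambda)$ for all large $n$. Constants $C$ may depend on $\Xi,T,K,\eps$.

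The levels are cut into stages on which $g$ at most doubles. Within each stage we control finitely many test trajectories and trap $N^{(n)}$ between them. The contraction in Lemma \ref{compare} prevents the errors of different stages from accumulating.

\vspace{2mm}
{\bf Part 1.} (Test trajectories)
Let $\vartheta_0:=0$, and let $\vartheta_{m+1}$ be the smallest $\theta>\vartheta_m$ such that $G(\theta)=2G(\vartheta_m)$ or $\theta=\vartheta_m+T$. Put
$$
G_m:=G(\vartheta_m),\quad y_m:=z(\vartheta_m),\quad d_m:=1/(8G_m),\quad J_m:=[\vartheta_m,\vartheta_{m+1}+d_m].
$$
Since $g'\le2g$, the differences $y_{m+1}-y_m$ are at least $\min(\frac12\log2,TG_0)>0$. In particular $\vartheta_m\to\infty$. Since $1/G$ is $2$-Lipschitz,
\begin{equation}\label{stage}
G_m\le G\le4G_m\quad\mbox{and}\quad y_m\le z\le y_{m+1}+1\qquad\mbox{on }J_m.
\end{equation}
We only consider $m$ with $y_m\ge K'+1$. A {\em test index} is a triple $p=(m,\theta,j)$ with $\theta\in d_m\gz$, $j\in\gz$ and $|j\eps|\le K+3$, for which the interval
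$$
I_p=[s_p,s_p']:=\{t\in[0,T]:\theta-t\in J_m\}
$$
is not empty. For each $m$ there are at most $CG_m$ test indices. Define
$$
z_p(t):=z(\theta-t),\qquad k_p:=\lceil\exp(z_p(s_p)+j\eps)\rceil,\qquad N^p_t:=N_{s_p,t}(k_p),
$$
and the stopping time $\tau_p:=s_p'\wedge\inf\{t\ge s_p:|\log N^p_t-z_p(t)|>K'\}$.

For an atom $(r,\xi)$ with $r>s_p$, let $u^r$ be its component $u$, and put $\alpha_r:=D_k(\xi)/k$ with $k=N^p_{r-}$. Then $\log N^p$ jumps by $-\alpha_r+f(\alpha_r)$, and $\sum\alpha_r$ has compensator $\int g(\log N^p_r)\,\dd r$. Therefore
\begin{equation}\label{exact}
\log N^p_t=\log k_p+S_t-S_{s_p}-\int_{s_p}^tg(\log N^p_r)\,\dd r+R^p_t,
\end{equation}
where
$$
R^p_t:=M^{p,1}_t+M^{p,2}_t-M^{p,3}_t+\sum_{s_p<r\le t}\big(f(\alpha_r)-f(|u^r|)\big).
$$
Here $M^{p,1}$, $M^{p,2}$, $M^{p,3}$ are the integrals over $(s_p,t]$, with respect to $\tilde P$, of
$$
q(z_p(r),u),\qquad q(\log N^p_{r-},u)-q(z_p(r),u),\qquad\beta(N^p_{r-},\xi)
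$$
respectively, with $q(y,u):=|u|-h(e^y,u)$ and $\beta(k,\xi):=D_k(\xi)/k-h(k,u)$. On $[0,\infty)$ the function $q(\cdot,u)$ decreases from $|u|$ to $0$.

\vspace{2mm}
{\bf Part 2.} (The remainder)
We show that, almost surely,
\begin{equation}\label{remainder}
\sup_{s_p\le t\le\tau_p}|R^p_t|\to0\qquad\mbox{as $m\to\infty$, uniformly in $\theta$ and $j$.}
\end{equation}

The deterministic functions $(r,\xi)\mapsto q(z(\theta-r),u)$ decrease in $\theta$. Apply Lemma \ref{maximal} to those with $\theta\in\bigcup_ld_l\gz$ and $\theta\ge\vartheta_m$. They are bounded by $q(z(\vartheta_m-T),u)$, whose $L^2$-norm tends to $0$ by (R). The supremum in that lemma is nonincreasing in $m$, so it tends to $0$ almost surely. This settles $M^{p,1}$.

For $y\ge K'$ put $\rho(y):=\int(q(y-K',u)-q(y+K',u))^2\,\nu(\dd u)$. Bounding one factor of the square by $|u|$ gives $\int_{K'}^\infty\rho(y)\,\dd y\le2K'\int|u|^2\,\nu(\dd u)<\infty$. By Doob's inequality and (\ref{stage}),
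$$
\me\sup_{t\le\tau_p}|M^{p,2}_t|^2\le4\int_{I_p}\rho(z_p(r))\,\dd r\le\frac4{G_m}\int_{y_m}^{y_{m+1}+1}\rho(y)\,\dd y.
$$
The intervals $[y_m,y_{m+1}+1]$ have bounded overlap, so the sum over all $p$ is finite. This settles $M^{p,2}$.

By Lemma \ref{moments},
$$
\int\beta(k,\xi)^2\,\mu(\dd\xi)\le\frac{2g(\log k)}k,\qquad\int\beta(k,\xi)^4\,\mu(\dd\xi)\le\frac{40g(\log k)}{k^2}.
$$
For $s_p<r\le\tau_p$ we have $|\log N^p_{r-}-z_p(r)|\le K'$, so $g(\log N^p_{r-})\le Cg(z_p(r))$ by (\ref{harnack}). The substitution $y=z_p(r)$ yields
$$
\langle M^{p,3}\rangle_{\tau_p}\le Ce^{-y_m},\qquad\int_{s_p}^{\tau_p}\!\!\int\beta(N^p_{r-},\xi)^4\,\mu(\dd\xi)\,\dd r\le Ce^{-2y_m}.
$$
The expectation of the last integral is the second moment of $[M^{p,3}]-\langle M^{p,3}\rangle$ at $\tau_p$. Hence, by the Burkholder--Davis--Gundy inequality,
$$
\me\sup_{t\le\tau_p}|M^{p,3}_t|^4\le C\,\me\big([M^{p,3}]_{\tau_p}^2\big)\le Ce^{-2y_m}.
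$$
The sum over all $p$ is at most $C\sum_mG_me^{-2y_m}\le C\sum_me^{-y_m}<\infty$. This settles $M^{p,3}$ and shows that $[M^{p,3}]_{\tau_p}\to0$ almost surely.

Finally, $Q:=\sum_{r\le T}|u^r|^2<\infty$ and $\max_{r\le T}|u^r|<1$ almost surely, by (R). By dominated convergence,
$$
Q_p:=\sum_{s_p<r\le\tau_p}(|u^r|-\alpha_r)^2\le2\sum_{r\le T}q(y_m-K',u^r)^2+2[M^{p,3}]_{\tau_p}\to0.
$$
So for large $m$ the $\alpha_r$ are bounded away from $1$ as well. Since $|f'(x)|=x/(1-x)$, the Cauchy--Schwarz inequality bounds $\sum_{s_p<r\le\tau_p}|f(\alpha_r)-f(|u^r|)|$ by a random constant, independent of $p$, times $\sqrt{QQ_p}+Q_p$. This proves (\ref{remainder}).

\vspace{2mm}
{\bf Part 3.} (One stage)
From now on we argue pathwise on $\Omega_K$. Choose $m_0$ such that, for $m\ge m_0$, the supremum in (\ref{remainder}) is at most $\eps$ and $\log k_p\le z_p(s_p)+(j+1)\eps$. Comparing (\ref{exact}) with $z_p$ by Lemma \ref{compare} gives
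$$
|\log N^p_t-z_p(t)|\le(K+3+\eps)+K+2\eps<K',\qquad s_p\le t\le\tau_p.
$$
By right-continuity, $\tau_p=s_p'$. The same lemma now gives $|\log N^p_t-Z_{s_p,t}(\log k_p)|\le2\eps$ on $I_p$.

Let $k$ be an integer with $|\log k-z_p(s_p)|\le K+2$. It lies between the starting points of two test trajectories with the same $(m,\theta)$ and consecutive $j$. The logarithms of these starting points differ by at most $2\eps$. By monotonicity and the Lipschitz property of $Z$,
\begin{equation}\label{onestage}
|\log N_{s_p,t}(k)-Z_{s_p,t}(\log k)|\le4\eps,\qquad t\in I_p.
\end{equation}

\vspace{2mm}
{\bf Part 4.} (All stages)
Write $\log n=z(\theta_n)$, and let $n$ be so large that $\theta_n-T\ge\vartheta_{m_0}$. Put $x_t:=\log N^{(n)}_t$ and $Z_t:=Z_{0,t}(\log n)$. By Lemma \ref{compare}, $|Z_t-z(\theta_n-t)|\le K$ on $[0,T]$. Let $0=t_0<\cdots<t_l=T$ be the partition generated by the times $\theta_n-\vartheta_m$ that lie in $(0,T)$, and put $a_i:=|x_{t_i}-Z_{t_i}|$. We prove by induction on $i<l$ that
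$$
a_i\le\frac{8\eps}{1-\lambda}\qquad\mbox{and}\qquad\sup_{t\le t_{i+1}}|x_t-Z_t|\le\frac{16\eps}{1-\lambda}\le1.
$$
Suppose that the bound on $a_i$ is known, and that the second bound is known on $[0,t_i]$. Both hold for $i=0$.

For some $m\ge m_0$ we have $\theta_n-t\in[\vartheta_m,\vartheta_{m+1}]$ on $[t_i,t_{i+1}]$. Take $\theta\in d_m\gz\cap[\theta_n,\theta_n+d_m)$ and $p:=(m,\theta,0)$. Then $[t_i,t_{i+1}]\subseteq I_p$. Both $\theta_n-s_p$ and $\theta-s_p$ lie in $J_m$, so the values of $z$ at these points differ by at most $4G_md_m=1/2$. Since $s_p\le t_i$, it follows that $|x_{s_p}-z_p(s_p)|\le K+2$. Applying (\ref{onestage}) at the times $t_i$ and $t$ gives
$$
|x_t-Z_{t_i,t}(x_{t_i})|\le8\eps,\qquad t_i\le t\le t_{i+1}.
$$
Thus $|x_t-Z_t|\le a_i+8\eps$ on this interval, which is the second bound.

If $0<t_i<t_{i+1}<T$, then $\vartheta_{m+1}-\vartheta_m<T$, so $G_{m+1}=2G_m$. The solutions $Z_t$ and $Z_{t_i,t}(x_{t_i})$ stay within $K+1$ of $z(\theta_n-t)$. Lemma \ref{compare} therefore gives $a_{i+1}\le\lambda a_i+8\eps$. This also holds for $i=0$, since $a_0=0$. The induction is complete.
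\end{proof}

\begin{proof} (of Corollary \ref{order})
Apply Theorem \ref{approx}, and compare $Z_{0,t}(\log n)$ with $\log v(n,t)$ by Lemma \ref{compare}.
\end{proof}

\begin{proof} (of Proposition \ref{equiv})
For $y=z(\theta)$ put $\varphi(x):=g(y+xg(y))/g(y)$ and $b(t):=(z(\theta+t)-y)/g(y)$. Then
$$
b'(t)=\varphi(b(t))=\frac{G(\theta+t)}{G(\theta)},\qquad b^{-1}(x)=\int_0^x\frac{\dd r}{\varphi(r)}.
$$
All these functions are increasing on $[0,\infty)$, so pointwise convergence to a continuous limit is locally uniform. Let $\kappa<\infty$. Each of (C$_\kappa$) and (\ref{ratio}) implies $b(t)\to\int_0^te^{\kappa s}\,\dd s$, and then the identity $b'=\varphi\circ b$ gives the other. Let $\kappa=\infty$. Since $b(t)\ge t$, (C$_\infty$) implies (\ref{ratio}). Conversely, if $\varphi(x)\le C$ along a sequence, then $b(x/C)\le x$ and $b'(x/C)\le C$ along it, so (\ref{ratio}) fails.

Let $0<\kappa<\infty$. Clearly $g(y)\sim\kappa y$ implies (C$_\kappa$). If (\ref{ratio}) holds, then $G(\log x)$ is regularly varying with index $\kappa$. Karamata's theorem gives $z(\theta)=1+\int_0^\theta G\sim G(\theta)/\kappa$, which is $g(y)\sim\kappa y$. Finally, put $\gamma_*(x):=\int\sum_i(e^{-xu_i}-1+xu_i)\,\nu(\dd u)$. For $x\ge1$,
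\begin{equation}\label{laplace}
0\le\gamma_*(x)-\gamma(x)\le x\,\Xi(\Delta),\qquad\gamma_*'(x)=x\int_0^\infty e^{-xs}I(s)\,\dd s.
\end{equation}
As $\gamma_*'$ and $I$ are monotone, the last equivalence follows from Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{bgt}.
\end{proof}

We next linearize the equation for $Z$. For a c\`adl\`ag function $\omega$ on $[0,T]$, with $\omega_{0-}:=0$, let $V_t=z(\theta)+\omega_t-\int_0^tg(V_r)\,\dd r$ and
$$
E^\theta_t(\omega):=V_t-z(\theta-t)-\int_{[0,t]}\frac{G(\theta-t)}{G(\theta-s)}\,\dd\omega_s,
$$
where the integral is defined by integration by parts.

\begin{lemma}[Linearization]\label{linear}
\ \\
a) If $\eta(\theta)\to0$ as $\theta\to\infty$, then $\sup_{t\le T}|E^\theta_t(\omega)|\to0$ for every $\omega$.

\noindent b) If $\theta_j\to\infty$ and $\eta(\theta_j-t)\to0$, then $E^{\theta_j}_t(S)\to0$ in probability. If also $\eta(\theta_j)\to0$, then $\sup_{|x|\le K}|E^{\theta_j}_t(x+S)|\to0$ in probability for every $K$.
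\end{lemma}
\begin{proof}
By Lemma \ref{compare} and integration by parts, $E^\theta_t$ is $5$-Lipschitz in the supremum norm. Let $\omega$ be a step function with $|\omega|\le K$ and jump times $s_1,\ldots,s_l\in[0,T]$. Then $|V_s-z(\theta-s)|\le3K$. By (\ref{harnack}), for $|x|\le3K$ and large $\vartheta$,
$$
G(\vartheta)\big(z^{-1}(z(\vartheta)+x)-\vartheta\big)=\int_0^x\frac{g(z(\vartheta))}{g(z(\vartheta)+c)}\,\dd c=x+O(\eta(\vartheta)),
$$
with a constant depending only on $K$. Hence $U_s:=z^{-1}(V_s)-(\theta-s)$ satisfies
$$
G(\theta-s)U_s=V_s-z(\theta-s)+O(\eta(\theta-s)),
$$
and so do its left limits, with $U_{0-}:=0$. The function $U$ is constant between the $s_i$, and its jump at $s_i$ is $(\omega_{s_i}-\omega_{s_i-}+O(\eta(\theta-s_i)))/G(\theta-s_i)$. Summing the jumps and using that $G$ increases, we obtain
\begin{equation}\label{step}
|E^\theta_t(\omega)|\le C_K\Big(\eta(\theta-t)+\sum_i\eta(\theta-s_i)\Big).
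\end{equation}
Part a) follows by uniform approximation with step functions.

For b), note that $\eta(\theta_j-\cdot)\to0$ in $L^1[0,t]$. So every subsequence has a further subsequence along which $\eta(\theta_j-s)\to0$ for all $s$ in a deterministic set of full measure. Almost surely all jump times of $S$ in $[0,t]$ lie in this dense set. Then $S$ is a uniform limit of step functions that jump only in this set, and (\ref{step}) applies. Adding $x$ to $S$ adds the jump time $0$.
\end{proof}

The fixation line is handled by a pathwise form of Siegmund duality. Fix $T$, reflect $P$ by $t\mapsto T-t$, and mark the objects built from the reflected measure by a check. Thus $\check S_s=S_T-S_{(T-s)-}$. If the fixation line jumps from $k$ to $j$ at an atom, then $j-D_j=k$. If it stays at $k$, then $D_k=0$. Consequently, almost surely,
\begin{equation}\label{reverse}
L^{(n)}_{t-}=\check N_{0,T-t}(L^{(n)}_T),\qquad0\le t\le T,\ n\in\nz,
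\end{equation}
where $L^{(n)}_{0-}:=n$. Almost sure limit theorems for $\check N$ may be evaluated at the random initial states $L^{(n)}_T\ge n$.

\begin{proof} (of Theorem \ref{main}, (iii) $\Rightarrow$ a) and b))
We first check that $g(y+1)/g(y)\to1$. This is clear if $g$ is bounded. Otherwise $1\le tg(y)$ for large $y$, so the upper limit is at most $1+\kappa t$ for every $t>0$. Since $g'(y)\le e\,(g(y+1)-g(y))$ by (\ref{harnack}), it follows that $\eta(\theta)\to0$.

By (\ref{ratio}) and monotonicity, $G(\theta-t)/G(\theta-s)\to e^{-\kappa(t-s)}$ uniformly for $0\le s\le t\le T$. Integration by parts shows that $\int_{[0,t]}G(\theta-t)/G(\theta-s)\,\dd S_s\to X_t$ uniformly in $t\le T$. Now a) follows from Lemma \ref{linear} a) and Theorem \ref{approx}.

For b) write $\log L^{(n)}_T=z(\theta+T)$ with a random $\theta$. By (\ref{reverse}) and a), almost surely and uniformly in $t\le T$,
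$$
\log L^{(n)}_{t-}=z(\theta+t)+\check X_{T-t}+o(1).
$$
In particular $\log n=z(\theta)+\check X_T+o(1)$. The map $y\mapsto\log w(e^y,t)$ has derivative $G(\vartheta+t)/G(\vartheta)$ at $y=z(\vartheta)$, and this tends to $e^{\kappa t}$ uniformly in $t\le T$. Hence $\log w(n,t)=z(\theta+t)+e^{\kappa t}\check X_T+o(1)$. So $\log(L^{(n)}_{t-}/w(n,t))$ converges uniformly to
$$
\check X_{T-t}-e^{\kappa t}\check X_T=\int_{[t,T]}e^{\kappa(t-s)}\,\dd S_s-\int_{[0,T]}e^{\kappa(t-s)}\,\dd S_s=Y_{t-}.
$$
Taking right limits proves b). Clearly a) implies (i), and b) implies (ii).
\end{proof}

The converse statements need two more observations. First, $\eta\to0$ along the set ${\cal V}:=\{\theta\ge0:\eta(\theta)^2\le\int_\theta^\infty\eta\}$. Its complement in $[0,\infty)$ has measure at most $\int_0^\infty\eta(\theta)(\int_\theta^\infty\eta)^{-1/2}\,\dd\theta<\infty$. Second, the function
$$
\chi(a):=\Psi(2a)-2\Psi(a)=\int\big(1-(1-|u|)^a\big)^2\,\nu(\dd u),\qquad a\ge0,
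$$
is continuous and strictly increasing, with $\chi(0)=0$.

\begin{lemma}\label{ident}
Let $\varphi_j$ be nonnegative, monotone and uniformly bounded functions on $[0,t]$. Suppose that $\int_0^t\varphi_j\,\dd S-b_j$ converges in distribution to $\zeta$ for some constants $b_j$. Then
$$
\int_0^t\chi(\varphi_j(s))\,\dd s\to\log\me(e^{2\zeta})-2\log\me(e^\zeta)<\infty.
$$
\end{lemma}
\begin{proof}
By Helly's theorem we may assume that $\varphi_j\to\varphi$ pointwise. Then $\int\varphi_j\,\dd S\to\int\varphi\,\dd S$ in probability, so $\zeta$ has the law of $\int\varphi\,\dd S$ up to a shift. The right-hand side is invariant under shifts. Since $\log\me\exp(a\int\varphi\,\dd S)=\int_0^t\Psi(a\varphi(s))\,\dd s$, it equals $\int_0^t\chi(\varphi(s))\,\dd s$. The claim follows by bounded convergence.
\end{proof}

\begin{proof} (of Theorem \ref{fixed})
If (C$_\kappa$) holds with $\kappa<\infty$, then a) gives the limit $e^{X_t}$. It is not constant, since $\int_0^t\chi(e^{-\kappa s})\,\dd s>0$. Any other positive limit has the law of a constant multiple of it.

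Suppose that (C$_\infty$) holds, and put $K:=\sup_{r,s\le t}|S_r-S_s|$. For $0<\delta<t$, Lemma \ref{compare} on $[t-\delta,t]$ gives
$$
|Z_{0,t}(z(\theta))-z(\theta-t)|\le K\Big(\frac{G(\theta-t)}{G(\theta-t+\delta)}\Big)^{\exp(-K)}+\sup_{t-\delta\le r\le t}|S_t-S_r|.
$$
Let $\theta\to\infty$ and then $\delta\to0$. As $S$ is almost surely continuous at $t$, Theorem \ref{approx} yields $N^{(n)}_t/v(n,t)\to1$ almost surely.

Conversely, suppose that $\log(N^{(n)}_t/a_n)$ converges in distribution to a real random variable $\zeta$. Take $n=\lceil e^{z(\theta)}\rceil$. By Theorem \ref{approx} and the Lipschitz property, $Z_{0,t}(z(\theta))-\log a_n$ converges in distribution to $\zeta$ as $\theta\to\infty$. Let $\vartheta:=\theta-t$ tend to infinity in $\cal V$. Lemmas \ref{linear} b) and \ref{ident} show that
$$
\int_0^t\chi\big(G(\vartheta)/G(\vartheta+s)\big)\,\dd s
$$
converges. Lemma \ref{rigid}, with $F=\log G$ and $\psi(a)=\chi(e^{-a})$, gives (\ref{ratio}) for some $\kappa\in[0,\infty]$.
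\end{proof}

In the two remaining proofs (R) is not assumed, and we add one atom to $P$. Choose $A\subseteq\Delta$ with $\nu(A)>0$ on which $(u,u)$ is bounded away from $0$, so that $\nu(A)<\infty$. Let $\sigma$ be uniform on $(0,1)$, and let $\hat\xi=(\hat u,\ldots)$ have the law of $\mu$ conditioned on $\{u\in A\}$, with $\sigma,\hat\xi,P$ independent. Objects built from $\hat P:=P+\delta_{(\sigma,\hat\xi)}$ carry a hat. By Mecke's formula, the law of $\hat P$ has density $P((0,1)\times\{u\in A\})/\nu(A)$ with respect to the law of $P$. Hence tightness and convergence to $0$ in probability pass from functionals of $P$ to the same functionals of $\hat P$.

By the law of large numbers, $D_k(\xi)/k\to|u|$ for $\mu$-almost every $\xi$. So, almost surely,
\begin{equation}\label{jump}
\hat N^{(n)}_\sigma/\hat N^{(n)}_{\sigma-}\to1-|\hat u|<1,\qquad\hat L^{(n)}_{\sigma-}/\hat L^{(n)}_\sigma\to1-|\hat u|.
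\end{equation}
The functions $c_n$ in (i) or (ii) are c\`adl\`ag, hence almost surely continuous at $\sigma$. If $\Xi(\Delta^*)>0$, we can choose $A\subseteq\Delta^*$. Then (\ref{jump}) exhibits jumps of unbounded size, which contradicts tightness in $D_\rz[0,\infty)$. Thus each of (i) and (ii) implies $\Xi(\Delta^*)=0$.

\begin{proof} (of Theorem \ref{main}, (i) $\Rightarrow$ (iii))
Put $X^{(n)}:=\log N^{(n)}-c_n$.

\vspace{2mm}
{\bf Part 1.} (The added atom is not forgotten)
We show that the following statement is false:
\begin{equation}\label{forget}
X^{(n)}_t-\hat X^{(n)}_t\to0\quad\mbox{in probability for every }t>0.
\end{equation}
Along a subsequence, $(X^{(n)},\hat X^{(n)},\sigma)$ converges in distribution to some $(X^*,\hat X^*,\sigma^*)$ in the product of two Skorohod spaces and $[0,1]$. If (\ref{forget}) holds, then $X^*_t=\hat X^*_t$ almost surely for all but countably many $t$, so $X^*=\hat X^*$. Since $\sigma^*$ is uniform and independent of $X^*$, the path $X^*$ is almost surely continuous at $\sigma^*$. But $\hat X^*$ jumps at $\sigma^*$ by (\ref{jump}), a contradiction.

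\vspace{2mm}
{\bf Part 2.} (Regularity)
Suppose that $\int|u|^2\,\nu(\dd u)=\infty$. We derive (\ref{forget}). Fix $t>0$, drop the index $n$, and put
$$
\phi(k):=1-\exp(-ke^{-c_n(t)}),\qquad H_s(k):=\me\,\phi(N_{s,t}(k)),\quad s\le t.
$$
The number of blocks of $\Pi_{t-s}$ that meet a finite set is a monotone submodular function of that set. Its composition with the increasing concave function $\phi$ is again submodular. Applying this to $\{1,\ldots,k\}$ and $\{2,\ldots,k+1\}$ and using exchangeability shows that $H_s$ is concave. With $H_s'(k):=H_s(k+1)-H_s(k)\ge0$ we obtain
\begin{equation}\label{concave}
(k-j)H_s'(k)\le H_s(k)-H_s(j)\le(k-j)H_s'(j),\qquad j\le k.
\end{equation}
The martingale $(H_s(N_s))_{s\le t}$ takes values in $[0,1]$, so its expected quadratic variation is at most $1$. The left inequality in (\ref{concave}) and Jensen's inequality give
$$
\me\int_0^t\big(N_sH_s'(N_s)\big)^2\int h(N_s,u)^2\,\nu(\dd u)\,\dd s\le1.
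$$
The inner integral is at least $\int h(N_t,u)^2\,\nu(\dd u)$, which tends to infinity almost surely. Hence $\int_0^t\min(1,N_sH_s'(N_s))\,\dd s\to0$ in probability, and the same holds for $\hat N$.

Note that $\hat N\le N$, with equality before $\sigma$. For $t'\le s\le t$, the Markov property and the right inequality in (\ref{concave}) give
$$
\me\big(\phi(N_t)-\phi(\hat N_t);\sigma\le t'\big)\le\me\min\Big(1,\frac{N_s}{\hat N_s}\,\hat N_sH_s'(\hat N_s)\Big).
$$
The variables $\sup_{s\le t}N_s/\hat N_s$ are tight, because $X^{(n)}$ and $\hat X^{(n)}$ are. Averaging over $s\in[t',t]$ shows that the left-hand side tends to $0$ for every $t'<t$. Letting $t'\uparrow t$ gives $\me(\phi(N_t)-\phi(\hat N_t))\to0$. Since $\phi(N_t)=1-\exp(-\exp X^{(n)}_t)$, tightness yields (\ref{forget}). This contradicts Part 1, so (R) holds.

\vspace{2mm}
{\bf Part 3.} (The condition on $g$)
For some $t>0$ the variables $X^{(n)}_t$ converge in distribution. By Theorem \ref{fixed}, (C$_\kappa$) holds for some $\kappa\in[0,\infty]$. If $\kappa=\infty$, then $N^{(n)}_t/v(n,t)\to1$ and $\hat N^{(n)}_t/v(n,t)\to1$ for every $t>0$, which again gives (\ref{forget}). Thus $\kappa<\infty$.
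\end{proof}

\begin{proof} (of Theorem \ref{main}, (ii) $\Rightarrow$ (iii))
Fix $t>0$ such that $Y^{(n)}_t:=\log L^{(n)}_t-c_n(t)$ converges in distribution.

\vspace{2mm}
{\bf Part 1.} (Regularity)
For a bounded functional $F$ of $P$, Mecke's formula and the Cauchy--Schwarz inequality give the standard bound
\begin{equation}\label{chaos}
\int_0^t\!\!\int\big(\me[F(P+\delta_{(s,\xi)})-F(P)]\big)^2\,\mu(\dd\xi)\,\dd s\le\Var(F(P)).
\end{equation}
We also use Karlin's strong law \cite{karlin}, see also \cite{ghp}. If an exchangeable partition has infinitely many blocks, with frequencies $p_i$, then the number of blocks that meet $\{1,\ldots,k\}$ is almost surely asymptotic to
$$
\Phi(k):=k\Big(1-\sum_ip_i\Big)+\sum_i\big(1-(1-p_i)^k\big).
$$
Note that $\Phi(k)/k$ is nonincreasing.

Fix $s\in(0,t)$ and a mark $\xi$ with $D_k(\xi)/k\to|u|$. Let $L'$ be the fixation line from $n$ with the atom $(s,\xi)$ added. By the argument for (\ref{reverse}) with $T=t$, the map $\check N_{0,t-s}$ sends $L^{(n)}_t$ to $L^{(n)}_s$ and $L'_t$ to $L'_s$. Applying Karlin's law to this map, we get almost surely
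$$
\frac{L'_t}{L^{(n)}_t}\ge\frac{\Phi(L'_t)}{\Phi(L^{(n)}_t)}\sim\frac{L'_s}{L^{(n)}_s}\to\frac1{1-|u|}\ge e^{|u|}.
$$
Take $F=\arctan Y^{(n)}_t$. By tightness, the lower limit of the expectation in (\ref{chaos}) is at least $c|u|$, where $c>0$ does not depend on $(s,\xi)$. Fatou's lemma gives $\int|u|^2\,\nu(\dd u)<\infty$. So (R) holds.

\vspace{2mm}
{\bf Part 2.} ($G(\theta+1)/G(\theta)$ is bounded on $[0,\infty)$)
Otherwise this ratio tends to infinity along some $\vartheta_j\to\infty$, and $G$ is unbounded. Take $n=\lceil\exp z(\vartheta_j-2)\rceil$ and $T=4$, and write $\log L^{(n)}_4=z(\theta)$. By (\ref{reverse}) and Corollary \ref{order}, $z(\theta-4)-\log n$ is almost surely bounded. Since $G\to\infty$, this gives $\theta=\vartheta_j+2+o(1)$.

After time $\sigma$ the lines $L^{(n)}$ and $\hat L^{(n)}$ use the same atoms. So (\ref{reverse}) and Theorem \ref{approx} give
$$
\log\hat L^{(n)}_\sigma-\log L^{(n)}_\sigma=\check Z_{0,4-\sigma}(\log\hat L^{(n)}_4)-\check Z_{0,4-\sigma}(\log L^{(n)}_4)+o(1).
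$$
The difference of the two initial values is tight by (ii). Moreover, $G(\theta-4+\sigma)/G(\theta)\le G(\vartheta_j)/G(\vartheta_j+1)$ for large $j$, and this tends to $0$. By Lemma \ref{compare} the right-hand side tends to $0$ in probability, contrary to (\ref{jump}).

\vspace{2mm}
{\bf Part 3.} (The condition on $g$)
By Part 2 there is $a_0$ with $G(\theta)/G(\theta-t)\le e^{a_0}$ for $\theta\ge t$. Take $T=t$ and $n=\lceil\exp z(\theta-t)\rceil$, and put $\zeta_\theta:=\log L^{(n)}_t-z(\theta)$. By (\ref{reverse}) and Corollary \ref{order}, $\log v(L^{(n)}_t,t)-z(\theta-t)$ is almost surely bounded as $\theta\to\infty$. The map $z(\vartheta)\mapsto z(\vartheta+t)$ has bounded derivative for $\vartheta\ge0$, so $\zeta_\theta$ is almost surely bounded too. By (\ref{reverse}) and Theorem \ref{approx},
$$
\check Z_{0,t}(z(\theta)+\zeta_\theta)-z(\theta-t)\to0.
$$
Let $\theta\to\infty$ in ${\cal V}\cap({\cal V}+t)$. Lemma \ref{linear} b) and the bound $e^{a_0}$ give
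$$
\zeta_\theta+\int_0^t\frac{G(\theta)}{G(\theta-s)}\,\dd\check S_s\to0\qquad\mbox{in probability.}
$$
Up to deterministic shifts, $\zeta_\theta$ converges in distribution. By Lemma \ref{ident}, $\int_0^t\chi(G(\theta)/G(\theta-s))\,\dd s$ converges. Apply Lemma \ref{rigid} with $x=-\theta\to-\infty$, $F(x):=-\log G(-x)$, and
$$
\psi(a):=1+\chi(e^{a_0})-\chi(e^a)\quad(a\le a_0),\qquad\psi(a):=e^{a_0-a}\quad(a>a_0).
$$
This gives (\ref{ratio}), and $\kappa\le a_0/t<\infty$.
\end{proof}

\subsection{Appendix}

\begin{lemma}\label{moments}
Let $k\in\nz$, $u\in\Delta$ and $d:=\me_u(D_k)$. Then $\me_u(D_k-d)^2\le2d$ and $\me_u(D_k-d)^4\le40kd$.
\end{lemma}
\begin{proof}
We use the Efron--Stein inequality \cite[Section 3.1]{blm}. It states that $\Var F\le\sum_j\me(F-F_j)^2$ if $F$ is a function of independent variables $\xi_1,\ldots,\xi_k$ and $F_j$ does not depend on $\xi_j$. Write $D=D_k$, and let $D^j$ be the same count with $\xi_j$ omitted. Then $D-D^j$ is the indicator that $\xi_j$ is nonzero and occurs at least twice. So $\sum_j(D-D^j)\le2D$, and $\Var D\le2d$. Next,
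$$
|(D-d)^2-(D^j-d)^2|\le(D-D^j)(2|D-d|+1).
$$
Since $D\le k$, it follows that $\Var((D-d)^2)\le\me\big(2D(8(D-d)^2+2)\big)\le32kd+4d$. Adding $(\Var D)^2\le4kd$ proves the claim.
\end{proof}

\begin{lemma}[Maximal inequality for ordered integrands]\label{maximal}
Let $\cal F$ be a countable family of nonnegative deterministic functions of $(r,\xi)$, $r\le T$, which is totally ordered pointwise and bounded by $F\in L^2(\dd r\,\mu(\dd\xi))$. Then, for $\eps>0$,
$$
\pr\Big(\sup_{\varphi\in{\cal F}}\sup_{t\le T}\Big|\int_{(0,t]}\int\varphi\,\dd\tilde P\Big|>\eps\Big)\le\frac{3\|F\|_2}\eps.
$$
\end{lemma}
\begin{proof}
We may assume that $\cal F$ is finite and contains $0$, and, by approximation in $L^2$, that the intensity is finite. The maximum over $\varphi$ is a submartingale in $t$. So it suffices to bound its expectation at time $T$ by $3\|F\|_2$.

Subtract an independent copy of $P$ and apply Jensen's inequality. This bounds the expectation by $\me\max_\varphi|\sum_i\epsilon_i\varphi(x_i)|$, where $(x_i)$ is a Poisson process with twice the intensity and the $\epsilon_i$ are independent fair signs. Replacing the signs by standard normal variables costs at most a factor $\sqrt{\pi/2}$. Given $(x_i)$ we then have a centered Gaussian family $(\Gamma_\varphi)$. Put $s_\varphi:=\sum_i\varphi(x_i)^2$. The ordering implies $\me(\Gamma_\varphi-\Gamma_{\varphi'})^2\le|s_\varphi-s_{\varphi'}|$. The Sudakov--Fernique comparison with a Brownian motion $B$ at the times $s_\varphi$ gives
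$$
\me\max_\varphi|\Gamma_\varphi|\le2\me\max_\varphi\Gamma_\varphi\le2\me\max_{s\le s_F}B_s=2\sqrt{2s_F/\pi}.
$$
As $\me(s_F)=2\|F\|_2^2$, the resulting bound is $2\sqrt2\,\|F\|_2$.
\end{proof}

The last lemma is of Mercerian type \cite[Chapter 5]{bgt}. Its proof uses a maximum principle as in the Choquet--Deny theorem.

\begin{lemma}[Rigidity]\label{rigid}
Let $F:\rz\to\rz$ be nondecreasing and put $F_x(s):=F(x+s)-F(x)$. Let $\psi:[0,\infty)\to(0,\infty)$ be continuous and strictly decreasing with $\psi(\infty)=0$, and let $t>0$. Let $x$ tend to $+\infty$ throughout, or to $-\infty$ throughout. Suppose that
$$
\int_0^t\psi(F_x(s))\,\dd s\to c
$$
along a set $\cal V$ whose complement in the corresponding half-line has finite measure. Then there is $\kappa\in[0,\infty]$ such that $F_x(s)\to\kappa s$ for all $s>0$, without the restriction to $\cal V$.
\end{lemma}
\begin{proof}
Every $x$ has points of $\cal V$ within distance $o(1)$ on both sides. Suppose first that $c=0$. For $0<s\le t$ choose $x'\in{\cal V}\cap[x,x+s/2]$. Then $(s/2)\psi(F_x(s))\le\int_0^t\psi(F_{x'}(r))\,\dd r\to0$, so the claim holds with $\kappa=\infty$.

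Now let $c>0$, and let $\kappa\in[0,\infty)$ be the unique solution of $\int_0^t\psi(\kappa s)\,\dd s=c$. We first show that
\begin{equation}\label{equicont}
\lim_{\delta\to0}\limsup_xF_x(\delta)=0.
\end{equation}
Otherwise there are $d>0$ and points $x_j<x_j'$ in $\cal V$, tending to the given infinity, with $x_j'-x_j\to0$ and $F(x_j')-F(x_j)\ge d$. By Helly's theorem we may assume that $F_{x_j'}$ converges pointwise to some $[0,\infty]$-valued function $H$. Since $F_{x_j}(s+x_j'-x_j)\ge F_{x_j'}(s)+d$, we get
$$
c\le\int_0^t\psi(H(s)+d)\,\dd s<\int_0^t\psi(H(s))\,\dd s=c,
$$
where the strict inequality uses $c>0$. This contradiction proves (\ref{equicont}).

By (\ref{equicont}), every sequence of the $F_x$ has a subsequence that converges locally uniformly on $[0,\infty)$. The set $\cal H$ of all limits consists of continuous functions, is compact, and is invariant under the shifts $H\mapsto H_x$, $x\ge0$. Every $H\in{\cal H}$ is also a limit along $\cal V$. Hence
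\begin{equation}\label{const}
\int_0^t\psi(H(s))\,\dd s=c,\qquad H\in{\cal H}.
\end{equation}

Fix $b>0$, and let $H$ maximize $H(b)$ over $\cal H$. Then $H_s(b)\le H(b)$ for all $s\ge0$, which is the same as $H_b(s)\le H(s)$. Both $H_b$ and $H$ satisfy (\ref{const}), so they agree on $[0,t]$. Thus $H_s(b)=H(b)$ for $s\le t$. In particular $H_t$ is again a maximizer, and iteration gives $H_s(b)=H(b)$ for all $s\ge0$.

With $\kappa':=H(b)/b$, the function $H(s)-\kappa's$ is therefore periodic. At a point $x$ where it is maximal, $H_x(s)\le\kappa's$ for all $s\ge0$. At a point where it is minimal, the reverse inequality holds. Applying (\ref{const}) to these two shifts gives $\int_0^t\psi(\kappa's)\,\dd s=c$, so $\kappa'=\kappa$. The same argument applies to a minimizer of $H(b)$. Hence $H(b)=\kappa b$ for all $H\in{\cal H}$ and all $b>0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{baurbertoin} {\sc Baur, E. and Bertoin, J.} (2015) The fragmentation process of an infinite recursive tree and Ornstein--Uhlenbeck type processes. {\it Electron. J. Probab.} {\bf 20}.
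\bibitem{bbl} {\sc Berestycki, J., Berestycki, N. and Limic, V.} (2010) The $\Lambda$-coalescent speed of coming down from infinity. {\it Ann. Probab.} {\bf 38}, 207--233.
\bibitem{bgt} {\sc Bingham, N.~H., Goldie, C.~M. and Teugels, J.~L.} (1987) {\it Regular Variation}. Cambridge University Press.
\bibitem{blm} {\sc Boucheron, S., Lugosi, G. and Massart, P.} (2013) {\it Concentration Inequalities}. Oxford University Press.
\bibitem{gaisermoehle} {\sc Gaiser, F. and M\"ohle, M.} (2016) On the block counting process and the fixation line of exchangeable coalescents. arXiv:1603.09077.
\bibitem{ghp} {\sc Gnedin, A., Hansen, B. and Pitman, J.} (2007) Notes on the occupancy problem with infinitely many boxes: general asymptotics and power laws. {\it Probab. Surv.} {\bf 4}, 146--171.
\bibitem{goldschmidtmartin} {\sc Goldschmidt, C. and Martin, J.~B.} (2005) Random recursive trees and the Bolthausen--Sznitman coalescent. {\it Electron. J. Probab.} {\bf 10}, 718--745.
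\bibitem{henard} {\sc H\'enard, O.} (2015) The fixation line in the $\Lambda$-coalescent. {\it Ann. Appl. Probab.} {\bf 25}, 3007--3032.
\bibitem{karlin} {\sc Karlin, S.} (1967) Central limit theorems for certain infinite urn schemes. {\it J. Math. Mech.} {\bf 17}, 373--401.
\bibitem{ksw} {\sc Kersting, G., Schweinsberg, J. and Wakolbinger, A.} (2017) The size of the last merger and time reversal in $\Lambda$-coalescents. arXiv:1701.00549.
\bibitem{kw} {\sc Kersting, G. and Wakolbinger, A.} (2017) On the time to absorption in $\Lambda$-coalescents. arXiv:1712.07553.
\bibitem{kuklamoehle} {\sc Kukla, J. and M\"ohle, M.} (2016) On the block counting process and the fixation line of the Bolthausen--Sznitman coalescent. arXiv:1604.04514.
\bibitem{limic} {\sc Limic, V.} (2010) On the speed of coming down from infinity for $\Xi$-coalescent processes. {\it Electron. J. Probab.} {\bf 15}, 217--240.
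\bibitem{moehlemittag} {\sc M\"ohle, M.} (2015) The Mittag--Leffler process and a scaling limit for the block counting process of the Bolthausen--Sznitman coalescent. {\it ALEA} {\bf 12}, 35--53.
\bibitem{mv1} {\sc M\"ohle, M. and Vetter, B.} (2021) Scaling limits for the block counting process and the fixation line of a class of $\Lambda$-coalescents. arXiv:2107.06718.
\bibitem{mv2} {\sc M\"ohle, M. and Vetter, B.} (2022) Scaling limits for a class of regular $\Xi$-coalescents. arXiv:2204.07377.
\bibitem{ostaszewski} {\sc Ostaszewski, A.~J.} (2015) Beurling regular variation, Bloom dichotomy, and the Go\l\k{a}b--Schinzel functional equation. {\it Aequationes Math.} {\bf 89}, 725--744.
\bibitem{pitman} {\sc Pitman, J.} (1999) Coalescents with multiple collisions. {\it Ann. Probab.} {\bf 27}, 1870--1902.
\bibitem{sagitov} {\sc Sagitov, S.} (1999) The general coalescent with asynchronous mergers of ancestral lines. {\it J. Appl. Probab.} {\bf 36}, 1116--1125.
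\bibitem{schweinsberg} {\sc Schweinsberg, J.} (2000) Coalescents with simultaneous multiple collisions. {\it Electron. J. Probab.} {\bf 5}, 1--50.
\end{thebibliography}
\end{document}
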